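# A short proof of the $t/x$ decorrelation of the KPZ equation from narrow wedge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu and Pu proved that the narrow wedge solution of the KPZ equation satisfies $\operatorname{Cov}[h(t,x),h(t,0)]\sim t/x$ as $x\to\infty$. We give a short proof, which also gives the error term $O(x^{-3/2})$. The regularity estimates and successive approximations of the original proof are replaced by one exact second moment identity. The same estimate gives a short proof of their central limit theorem for spatial averages.

## 1. Introduction

Let $\xi$ be space-time white noise on $\mathbb R_+\times\mathbb R$, with filtration $(\mathcal F_s)$. Let $Z$ be the mild solution of
$$\partial_tZ=\tfrac12\partial_x^2Z+Z\xi,\qquad Z(0,\cdot)=\delta_0 .$$
Then $h=\log Z$ is the Cole–Hopf solution of the KPZ equation with narrow wedge initial data.

**Theorem 1.** *For every $t>0$ there is $C_t<\infty$ such that*
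$$\Big|\operatorname{Cov}[h(t,x),h(t,0)]-\frac tx\Big|\le C_t\,x^{-3/2}\qquad\text{for all }x\ge1 .$$
*In particular, $\operatorname{Cov}[h(t,x),h(t,0)]\sim t/x$ as $x\to\infty$.*

**Theorem 2.** *As $N\to\infty$, the finite-dimensional distributions of*
$$\frac1{\sqrt{N\log N}}\int_0^N\big(h(t,x)-\mathbf E h(t,x)\big)\,dx,\qquad t>0,$$
*converge to those of $\sqrt2\,B$, where $B$ is a standard Brownian motion.*

### Previous work

The asymptotic $t/x$, without a rate, and Theorem 2 are due to Gu and Pu [8, Theorems 1.1 and 1.2]. To our knowledge theirs are the only proofs. Chen and Jiménez [5] adapted the method to flat initial data. Balan, Chen and Wang [4] take Theorem 2 from [8] and add tightness on compact time intervals away from $0$. The central limit theorem for $Z$ divided by the heat kernel was proved earlier by Chen, Khoshnevisan, Nualart and Pu [7].

Gu and Pu use the Clark–Ocone formula to write the covariance as a weighted overlap of two Brownian bridge densities. The difficulty is to show that the weight can be replaced by $1$. They do this pointwise, using:

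- a re-centering identity [8, Lemma 2.1];
- a multi-term approximation of the Clark–Ocone integrand [8, Proposition 3.1];
- three further truncation and limit lemmas [8, Lemmas 3.2–3.4].

These steps rely on Hölder estimates for the Green's function in space and time from [1], and on negative moments for an auxiliary family of solutions.

### What is new

We keep the Clark–Ocone starting point of [8], but we estimate the weight on average instead of pointwise. The polymer partition function is the *mean* of the partition functions pinned at time $s$, and all of these have the same second moment. Their mean square distance from the unpinned partition function is therefore exactly a difference of two second moments. This is identity (5) below.

That identity and the Cauchy–Schwarz inequality replace all the steps listed above. We need no continuity estimate, no re-centering and no truncation. The error term in Theorem 1 is also new. Because it is integrable, the same estimate reduces Theorem 2 to a computation for an explicit Gaussian field. This replaces Proposition 4.1 and the four appendix lemmas of [8].

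Second moment comparison of partition functions is a familiar tool for polymers, for example in the local limit theorem [11]. We have not seen it applied to this problem.

## 2. Standard facts

Write $p_r(x)=(2\pi r)^{-1/2}e^{-x^2/(2r)}$, and let $\|\cdot\|_k$ be the norm of $L^k(\Omega)$. Constants $C$ depend only on $t$ and may change from line to line.

Let $\bar Z(t,x|s,y)$ be the solution started from $\delta_y$ at time $s$, evaluated at $(t,x)$ and divided by $p_{t-s}(x-y)$. It is given by the $L^2$-convergent chaos series
$$\bar Z(t,x|s,y)=1+\sum_{n\ge1}\int_{s<s_1<\dots<s_n<t}\int_{\mathbb R^n}\psi_n\;\xi(ds_1\,dy_1)\cdots\xi(ds_n\,dy_n).\tag{1}$$
Here $\psi_n$ is the joint density at $(y_1,\dots,y_n)$ of the positions at times $s_1,\dots,s_n$ of a Brownian bridge from $(s,y)$ to $(t,x)$. See [2, 3] or [1, §2.2].

Fix $t>0$. For $0<s<t$ put
$$\sigma_s^2=\frac{s(t-s)}t,\qquad q_x(s,y)=p_{\sigma_s^2}\Big(y-\frac{sx}t\Big).$$
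Thus $q_x(s,\cdot)$ is the density at time $s$ of the bridge from $(0,0)$ to $(t,x)$. Define the partition function and its pinned version by
$$U_x=\bar Z(t,x|0,0)=\frac{Z(t,x)}{p_t(x)},\qquad V_x(s,y)=\bar Z(t,x|s,y)\,\bar Z(s,y|0,0).$$

We use four well-known facts and recall why they hold. None of them compares two different endpoints $x$.

**(F1)** *The variable $\bar Z(t,x|s,y)$ depends only on the noise between times $s$ and $t$, and its law depends only on $t-s$. In particular, the two factors of $V_x(s,y)$ are independent.*

Indeed, a translation and a shear of the plane map the bridge in (1) to the bridge from $(0,0)$ to $(t-s,0)$. These maps preserve the law of white noise.

**(F2)** *For all $r>0$,*
$$m(r):=\mathbf E\,\bar Z(r,0|0,0)^2=1+\sum_{n\ge1}c_nr^{n/2}<\infty,\qquad\text{with constants } c_n\ge0 .$$

This follows from the orthogonality of the terms of (1) and Brownian scaling.

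**(F3)** *We have $U_x>0$ almost surely, and $\|V_x(s,y)\|_6+\|U_x^{-1}\|_6\le C$ for all $x,y$ and $0<s<t$.*

By hypercontractivity [10, §1.4],
$$\|\bar Z(r,0|0,0)\|_6\le1+\sum_{n\ge1}(5^nc_nr^{n/2})^{1/2}.$$
This is bounded for $r\le t$, because $\sum c_nz^n$ is entire by (F2). With (F1), this bounds $V_x$. For $U_x^{-1}$, use (F1) and the theorem of Moreno Flores [9] that $Z(t,0)$ is positive and has finite negative moments of all orders (see also [1, Lemma 3.2]).

**(F4)** *The variable $U_x$ lies in the Malliavin–Sobolev space $\mathbb D^{1,2}$, and*
$$U_x=\int_{\mathbb R}q_x(s,y)V_x(s,y)\,dy,\qquad D_{s,y}U_x=q_x(s,y)V_x(s,y).$$

By the Markov property, $V_x(s,y)$ is the series (1) for the bridge from $(0,0)$ to $(t,x)$ conditioned to pass through $(s,y)$. Averaging over $y$ with weight $q_x(s,y)$ removes the conditioning. This gives the first formula, which is the Chapman–Kolmogorov equation.

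Since $\sum nc_nt^{n/2}<\infty$, the series for $U_x$ may be differentiated term by term [10, §1.2]. The operator $D_{s,y}$ fixes one integration point at $(s,y)$, which turns $\psi_{n+1}$ into $q_x(s,y)$ times the conditioned $\psi_n$. This gives the second formula, for almost every $(s,y)$.

We also use the **Clark–Ocone formula** [6, Proposition 6.3]: if $F\in\mathbb D^{1,2}$ is $\mathcal F_t$-measurable, then
$$F-\mathbf EF=\int_0^t\!\!\int_{\mathbb R}\mathbf E[D_{s,y}F\,|\,\mathcal F_s]\,\xi(ds\,dy).$$

## 3. Proof of Theorem 1

We often omit the arguments $(s,y)$, and write $\iint$ for integration over $(0,t)\times\mathbb R$.

By (F3), $\|V_x/U_x\|_3\le C$. Also $\iint q_x^2=\int_0^t(2\sqrt\pi\,\sigma_s)^{-1}ds<\infty$. Apply the chain rule to $\log(U_x+\varepsilon)$ and let $\varepsilon\downarrow0$. By (F4) and dominated convergence, $\log U_x\in\mathbb D^{1,2}$, with derivative $q_xV_x/U_x$. The Clark–Ocone formula gives
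$$h(t,x)-\mathbf Eh(t,x)=\iint q_xA_x\,\xi(ds\,dy),\qquad A_x(s,y):=\mathbf E\Big[\frac{V_x(s,y)}{U_x}\,\Big|\,\mathcal F_s\Big],\tag{2}$$
and $\|A_x\|_3\le C$. By the Itô isometry,
$$\operatorname{Cov}[h(t,x),h(t,0)]=\iint q_xq_0\,\mathbf E[A_xA_0].$$
Up to this point we have followed [8].

### Step 1. Reduction to an $L^2$ distance

Put
$$\Delta_x(s,y)=\|V_x(s,y)-U_x\|_2 .$$
Let $Y\in L^3(\Omega)$ be $\mathcal F_s$-measurable. Hölder's inequality with exponents $2,6,3$ and (F3) give
$$\big|\mathbf E[(A_x-1)Y]\big|=\big|\mathbf E[(V_x-U_x)\,U_x^{-1}\,Y]\big|\le C\,\Delta_x\,\|Y\|_3 .\tag{3}$$
Since $A_xA_0-1=(A_x-1)A_0+(A_0-1)$, it follows that
$$\Big|\operatorname{Cov}[h(t,x),h(t,0)]-\iint q_xq_0\Big|\le C\iint q_xq_0\,(\Delta_x+\Delta_0).\tag{4}$$

### Step 2. The variance identity

By (F4), $U_x$ is the mean of $V_x(s,\cdot)$ under the probability density $q_x(s,\cdot)$. By (F1), $\mathbf EV_x(s,y)^2=m(s)m(t-s)$ for every $y$, and $\mathbf EU_x^2=m(t)$. Expanding the square therefore gives
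$$\boxed{\ \int_{\mathbb R}q_x\,\Delta_x^2\,dy=\int_{\mathbb R}q_x\,\mathbf EV_x^2\,dy-\mathbf EU_x^2=m(s)\,m(t-s)-m(t).\ }\tag{5}$$
By (F2), $m(t-s)\le m(t)$ and $m(s)-1\le m(t)\sqrt{s/t}$. So the right side of (5) is at most $m(t)^2\sqrt{s/t}$, for every $x$.

### Step 3. Two Gaussian integrals

Let $x,x'\in\mathbb R$, and put
$$\lambda=\frac{|x-x'|}t,\qquad w=\frac{\lambda s}{\sigma_s}.$$
The Gaussian densities $q_x(s,\cdot)$ and $q_{x'}(s,\cdot)$ have variance $\sigma_s^2$, and their means are $w\sigma_s$ apart. Completing the square gives
$$\int_{\mathbb R}q_xq_{x'}\,dy=\frac{e^{-w^2/4}}{2\sqrt\pi\,\sigma_s},\qquad\int_{\mathbb R}q_xq_{x'}^2\,dy=\frac{e^{-w^2/3}}{2\sqrt3\,\pi\,\sigma_s^2}.$$
By the Cauchy–Schwarz inequality and Step 2,
$$\int_{\mathbb R}q_xq_{x'}\Delta_x\,dy\le\Big(\int_{\mathbb R} q_x\Delta_x^2\,dy\Big)^{1/2}\Big(\int_{\mathbb R} q_xq_{x'}^2\,dy\Big)^{1/2}\le C\,s^{1/4}\,\frac{e^{-w^2/6}}{\sigma_s}.\tag{6}$$

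Now let $\lambda>0$, and change variables from $s$ to $w$. Since $w^2=\lambda^2st/(t-s)$, the map $s\mapsto w$ is an increasing bijection from $(0,t)$ onto $(0,\infty)$, with $dw/w=ds/(2\sigma_s^2)$. Thus
$$\frac{ds}{\sigma_s}=\frac2\lambda\Big(1-\frac st\Big)\,dw,\qquad 0<s\le\frac{w^2}{\lambda^2}.$$
Using $\int_0^\infty e^{-w^2/4}dw=\sqrt\pi$, we obtain
$$\iint q_xq_{x'}=\frac1{\lambda\sqrt\pi}\int_0^\infty\Big(1-\frac st\Big)e^{-w^2/4}\,dw=\frac1\lambda+O(\lambda^{-3}).\tag{7}$$
The same substitution in (6) gives
$$\iint q_xq_{x'}\Delta_x\le\frac C\lambda\int_0^\infty\Big(\frac w\lambda\Big)^{1/2}e^{-w^2/6}\,dw\le C\lambda^{-3/2}.\tag{8}$$

Insert (7) and (8) into (4), with $\lambda=x/t$, using (8) for both pairs $(x,0)$ and $(0,x)$. This proves Theorem 1. $\square$

## 4. Proof of Theorem 2

For each $t>0$, split (2) as $h(t,x)-\mathbf Eh(t,x)=W(t,x)+R(t,x)$, where
$$W(t,x)=\iint q_x\,\xi(ds\,dy),\qquad R(t,x)=\iint q_x\,(A_x-1)\,\xi(ds\,dy).$$
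The field $W$ is centered and jointly Gaussian in $(t,x)$. That a Gaussian term dominates the spatial average was observed in [8]. Here it follows directly from Section 3.

**The remainder.** Fix $t$. The Itô isometry and (3) with $Y=A_{x'}-1$ give
$$\big|\mathbf E[R(t,x)R(t,x')]\big|\le C\iint q_xq_{x'}\Delta_x\le C\min\big(1,|x-x'|^{-3/2}\big).$$
The last step uses (6) for the constant bound and (8) for the decay. Hence
$$\mathbf E\Big(\int_0^NR(t,x)\,dx\Big)^2\le CN=o(N\log N).$$
It therefore suffices to find the limiting covariance of the centered Gaussian process $S_N(t)=\int_0^NW(t,x)\,dx$.

**The Gaussian term.** Fix $0<t_1\le t_2$. As in [7, §4], let $\tau=2t_1t_2/(t_1+t_2)$, so that $\tau\ge t_1$. By the isometry and the semigroup property of the heat kernel,
$$\mathbf E[W(t_1,t_1a)\,W(t_2,t_2b)]=K(a-b),\qquad K(\lambda):=\int_0^{t_1}p_{2s(\tau-s)/\tau}(\lambda s)\,ds .$$
The function $K$ is even, continuous and bounded by $K(0)<\infty$.

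For $\lambda>0$, $K(\lambda)$ is the integral (7) with $t=\tau$, restricted to $s<t_1$. In the variable $w$ this restriction reads $w<c\lambda$, where $c\in(0,\infty]$ depends only on $t_1,t_2$. By dominated convergence, $\lambda K(\lambda)\to1$ as $\lambda\to\infty$.

Let $G$ be the even function with $G''=K$ and $G(0)=0$. Integrating twice gives $G(L)\sim L\log L$ as $L\to\infty$. Therefore
$$\begin{aligned}
\mathbf E[S_N(t_1)S_N(t_2)]&=t_1t_2\int_0^{N/t_1}\!\!\int_0^{N/t_2}K(a-b)\,db\,da\\
&=t_1t_2\Big[G\Big(\frac N{t_1}\Big)+G\Big(\frac N{t_2}\Big)-G\Big(\frac N{t_1}-\frac N{t_2}\Big)\Big]\\
&=\big(2t_1+o(1)\big)\,N\log N .
\end{aligned}$$
So the covariance of $S_N/\sqrt{N\log N}$ converges to $2\min(t_1,t_2)$, which is the covariance of $\sqrt2\,B$. This proves Theorem 2. $\square$
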